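\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\rdv}{rdv}
\DeclareMathOperator{\rank}{rank}

\title{Rendezvous times of synchronizing automata are subquadratic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k$-set rendezvous time of a synchronizing automaton is the length of a shortest word that sends some $k$ states to a single state. For each fixed $k\ge3$, the known upper bounds were quadratic in the number $n$ of states. We prove the bound $O\bigl(kn\,(n\log n)^{1-2^{2-k}}\bigr)$, which saves a power of $n$ for every fixed $k$. In particular, the triple rendezvous time is $O(n^{3/2}\sqrt{\log n})$. We also prove that in a strongly connected synchronizing automaton, any prescribed state can be merged with some other state by a word of length $O(n^{5/3}(\log n)^{2/3})$.
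\end{abstract}

\section{Introduction}

An \emph{automaton} $A$ consists of a set $Q$ of $n$ states and a finite alphabet whose letters act as maps $Q\to Q$. Words act from left to right. We write $qw$ and $Sw$ for the images of a state $q$ and a set $S$ under a word $w$. The \emph{rank} of $w$ is $|Qw|$, and $w$ \emph{merges} $S$ if $|Sw|=1$. A word that merges $Q$ is a \emph{reset word}, and $A$ is \emph{synchronizing} if it has one. It is \emph{strongly connected} if every state can be sent to every other state.

For a synchronizing automaton and $2\le k\le n$, let $T_k(A)$ be the least length of a word that merges some set of $k$ states. Let $\rdv(k,n)$ be the maximum of $T_k(A)$ over all synchronizing automata with $n$ states, over all alphabets. \v{C}ern\'y's conjecture is the statement $\rdv(n,n)=(n-1)^2$.

\paragraph{Previous results.}
Gonze and Jungers \cite{GJ} proved
\[
\rdv(3,n)\le \frac{\sqrt5-1}{8}\,n^2+O(n),
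\]
where the coefficient is about $0.1545$. Behague and Johnson \cite{BJ} proved
\[
\rdv(k,n)<\Bigl\lfloor\frac{k-1}{2}\Bigr\rfloor\frac{n^2}{2}
\]
for fixed $k\ge3$ and large $n$. They obtained the better coefficients $0.459$ for $k=4$ and $0.798$ for $k=5$. A recent preprint \cite{RC} improves the case $k=4$ to
\[
\rdv(4,n)\le\frac{81}{242}\,n^2+3n+1 .
\]
Combined with the inequality $\rdv(5,n)\le\rdv(4,n)+\frac{4-\sqrt7}{4}n^2+O(n)$ from \cite{BJ}, this gives the coefficient $0.674$ for $k=5$.

The known lower bounds are linear in $n$. The \v{C}ern\'y automata give $\rdv(k,n)\ge(k-2)n+1$ (see \cite{BJ}), and Zhang \cite{Zh} proved $\rdv(3,n)\ge\lfloor4n/3\rfloor$ for $n\ge6$. It is conjectured that $\rdv(3,n)=O(n)$ \cite{BJ}, and more generally that $\rdv(k,n)=O(kn)$ \cite{Sz26}. To our knowledge, no bound $o(n^2)$ was known for any $k\ge3$.

\paragraph{New results.}
We lower the exponent for every fixed $k$.

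\begin{theorem}\label{thm:main}
For all $3\le k\le n$,
\[
\rdv(k,n)\le 841\,k\,n\,(n\ln n)^{1-2^{2-k}} .
\]
Moreover, $\rdv(3,n)\le46\,n^{3/2}\sqrt{\ln n}$.
\end{theorem}

The following table compares the bounds for large $n$. We have not optimized the constants.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|l|l}
$k$ & previous bound & Theorem \ref{thm:main}\\ \hline
$3$ & $0.155\,n^2$ \cite{GJ} & $O(n^{3/2}(\log n)^{1/2})$\\
$4$ & $0.335\,n^2$ \cite{RC} & $O(n^{7/4}(\log n)^{3/4})$\\
$5$ & $0.674\,n^2$ \cite{BJ,RC} & $O(n^{15/8}(\log n)^{7/8})$\\
fixed $k$ & $O_k(n^2)$ \cite{BJ} & $O_k(n^{2-2^{2-k}}\log n)$
\end{tabular}
\end{center}

The method also applies to a prescribed state. The \emph{compress-with-another threshold} $\mu(q)$ of a state $q$ is the least length of a word that merges $q$ with some other state. Szyku\l a \cite{Sz26} conjectures that $\mu(q)=O(n)$ in strongly connected synchronizing automata. Wang and Dong \cite{WD} showed that a family due to D\.zyga attains $4n/3$. The trivial upper bound is $\binom n2$, and we know of no earlier subquadratic bound.

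\begin{theorem}\label{thm:cwa}
In a strongly connected synchronizing automaton with $n\ge3$ states, every state $q$ satisfies $\mu(q)\le58\,n\,(n\ln n)^{2/3}$.
\end{theorem}

\paragraph{Outline.}
Suppose that merging $k+1$ states takes much longer than merging $k$ states. In Section \ref{sec:thin} we use this to build a short word $u$ whose image contains few pairs that can be merged quickly. The main new ingredient, Theorem \ref{thm:key}, shows that such a word cannot exist unless all pairs can be merged quickly. Its proof minimizes a potential over \emph{all} words, with no restriction on length. The minimizing word would move every pair that is hard to merge to a pair that is substantially harder than a fixed threshold. Section \ref{sec:pin} shows that this is impossible in a synchronizing automaton.

Lemma \ref{lem:pin} is due to Pin \cite{Pin}. Moving a merged $k$-set to an arbitrary state, and reducing to the sink component, are devices used in \cite{BJ}. Lowering the rank by prepending a word that avoids a preimage is the avoiding-word technique of \cite{Tr,Sz18}. All proofs are given in full.

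\section{Pair distances and a consequence of Pin's lemma}\label{sec:pin}

From now on the automaton is synchronizing. A \emph{pair} is a set of one or two states. For a pair $P$, let $d(P)$ be the least length of a word merging $P$, and write $d(p,q)=d(\{p,q\})$. Thus $d(P)=0$ exactly when $P$ is a singleton. For every word $w$,
\begin{equation}\label{eq:lip}
d(P)\le|w|+d(Pw),
\end{equation}
with equality if $w$ is a prefix of a shortest word merging $P$.

Let $\Delta=\max_P d(P)$. A shortest merging word does not visit a pair twice, so $\Delta\le\binom n2$. Any set of $j$ states can be merged by a word of length at most $(j-1)\Delta$, by merging two states at a time.

\begin{lemma}[Pin]\label{lem:pin}
If $\rank(z)\ge2$, then $\rank(zvz)<\rank(z)$ for some word $v$ with $|v|\le n-1$.
\end{lemma}

\begin{proof}
Let $S=Qz$, and let $\chi\in\mathbb R^Q$ be its characteristic row vector. Let $M_v$ be the matrix whose $(p,q)$ entry is $1$ if $pv=q$ and $0$ otherwise. The spaces $V_i=\operatorname{span}\{\chi M_v:|v|\le i\}$ satisfy $V_{i+1}=V_i+\sum_aV_iM_a$, where $a$ runs over the letters. So they increase strictly until they become constant. Since $\dim V_0=1$, the space $V_{n-1}$ contains $\chi M_v$ for every word $v$.

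Suppose the lemma fails. Then for each $v$ with $|v|\le n-1$, the set $Svz\subseteq S$ has size $|S|$. Hence $vz$ permutes $S$, and $\chi M_vM_z=\chi$. By linearity, $\chi M_vM_z$ is a multiple of $\chi$ for every word $v$. If $v$ is a reset word, this vector has exactly one nonzero entry, whereas $\chi$ has at least two. This is a contradiction.
\end{proof}

The next lemma places no restriction on the length of $W$.

\begin{lemma}\label{lem:noamp}
Let $t$ be an integer with $0\le t<\Delta$. For every word $W$ there is a pair $P$ with
\[
d(P)>t\qquad\text{and}\qquad d(PW)\le t+n-1 .
\]
\end{lemma}

\begin{proof}
Let $R=\{P:d(P)>t\}$, which is nonempty. Let $Z$ be the set of words $z$ such that $d(Pz)\ge t+n$ for all $P\in R$. We must show that $Z$ is empty.

Otherwise, choose $z\in Z$ of least rank. It merges no pair of $R$, so its rank is at least $2$. Take $v$ as in Lemma \ref{lem:pin}. For $P\in R$, inequality \eqref{eq:lip} gives
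\[
d(Pzv)\ge t+n-(n-1)>t .
\]
Thus $Pzv\in R$, and so $d(Pzvz)\ge t+n$. Hence $zvz\in Z$, contradicting the choice of $z$.
\end{proof}

\section{The main inequality}\label{sec:key}

\begin{theorem}\label{thm:key}
Consider a synchronizing automaton with $n\ge3$ states. Let $u$ be a word, let $L\ge\max\{1,|u|\}$ be real, and let $H$ be a positive integer. Let $m$ be the number of pairs $P\subseteq Q$ with $0<d(Pu)<H$. Then
\[
\min\{H,\Delta\}\le9m+37L\ln n+n .
\]
\end{theorem}

\begin{proof}
Call a pair $P$ \emph{loose} if $d(Pu)\ge H$. Call the integers $1,\dots,H$ \emph{levels}. A level $j$ is \emph{clean} if every pair $P$ with $d(P)=j$ is loose, and \emph{dirty} otherwise. Let $b$ be the number of dirty levels.

A pair $P$ that is not loose is either one of the $m$ pairs in the statement, or is merged by $u$. In the second case $d(P)\le L$. Therefore $b\le m+L$.

Put $\Lambda=14L\ln n$. Since $\ln n>1$, we have $9b+2\Lambda\le9m+37L\ln n$. It therefore suffices to derive a contradiction from the assumption
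\begin{equation}\label{eq:assume}
\min\{H,\Delta\}>9b+2\Lambda+n .
\end{equation}
Set $t=b+\lceil\Lambda\rceil$. By \eqref{eq:assume},
\begin{equation}\label{eq:t}
t<\Delta\qquad\text{and}\qquad t+n-1\le b+\Lambda+n<H .
\end{equation}

\medskip\noindent\textbf{Step 1: the potential.}
For an integer $j\ge0$, let $h(j)$ be the number of clean levels that are at most $j$. The function $h$ is nondecreasing, is constant for $j\ge H$, and satisfies
\begin{equation}\label{eq:h}
h(j')-h(j)\ge j'-j-b\qquad(0\le j\le j'\le H).
\end{equation}
Let $\rho=1+\frac1{6L}$, so that $\ln\rho\ge\frac1{6L+1}\ge\frac1{7L}$. Define
\[
\varphi(P)=\rho^{-h(d(P))},\qquad\varphi_*=\rho^{-h(H)} .
\]
We use two properties of $\varphi$.
\begin{itemize}
\item[(a)] If $P$ is loose, then $\varphi(Pu)=\varphi_*$.
\item[(b)] If $a$ is a letter and $\varphi(Pa)>\varphi(P)$, then $P$ is loose and $\varphi(Pa)-\varphi(P)=\varphi(P)/(6L)$.
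\end{itemize}
Property (a) is immediate. In (b) we have $h(d(Pa))<h(d(P))$, while $d(Pa)\ge d(P)-1$. Hence $d(P)$ is a clean level and $h$ drops by exactly one, which proves (b).

Let $R=\{P:d(P)>t\}$. It contains no singletons, so $|R|\le n^2/2$. Choose a word $W$ that minimizes
\[
\sum_{P\in R}\varphi(PW)
\]
over all words. The minimum exists because words induce only finitely many maps $Q\to Q$. For a word $v$, define
\[
B(v)=\sum_{\substack{P\in R\\ PWv\text{ loose}}}\varphi(PWv).
\]

\medskip\noindent\textbf{Step 2: loose pairs have small total potential.}
Let $\sigma=1+1/L$. We claim that
\begin{equation}\label{eq:B}
B(v)\le n^2\varphi_*\,\sigma^{|v|}\qquad\text{for every word }v.
\end{equation}
The function $B$ is nonnegative and takes finitely many values. Hence $B(v)\sigma^{-|v|}$ attains a maximum $M$, say at $v=w$. As $M\le B(w)$, it is enough to prove $B(w)\le n^2\varphi_*$. We do this by comparing $W$ with $Wwu$.

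Let $r=|wu|$, and let $w_i$ be the prefix of $wu$ of length $i$. For $P\in R$, let
\[
I(P)=\sum_{i=0}^{r-1}\max\bigl\{0,\ \varphi(PWw_{i+1})-\varphi(PWw_i)\bigr\}.
\]
This is the sum of all increases of $\varphi$ as $wu$ is applied to $PW$. By (b) and the choice of $w$,
\begin{equation}\label{eq:I}
\sum_{P\in R}I(P)\le\frac1{6L}\sum_{i=0}^{r-1}B(w_i)
\le\frac{M}{6L}\cdot\frac{\sigma^r}{\sigma-1}
=\frac{\sigma^{|u|}}6\,B(w)\le\frac12B(w).
\end{equation}
The last step uses $\sigma^{|u|}\le(1+1/L)^L<3$.

For every $P\in R$ and every $0\le i\le r$ we have $\varphi(PWw_i)\le\varphi(PW)+I(P)$. In particular,
\begin{equation}\label{eq:all}
\varphi(PWwu)\le\varphi(PW)+I(P).
\end{equation}
If $PWw$ is loose, then $\varphi(PWwu)=\varphi_*$ by (a). Together with $\varphi(PWw)\le\varphi(PW)+I(P)$, this gives
\begin{equation}\label{eq:loose}
\varphi(PWwu)\le\varphi(PW)+I(P)-\varphi(PWw)+\varphi_* .
\end{equation}
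Sum \eqref{eq:loose} over those $P\in R$ for which $PWw$ is loose, and \eqref{eq:all} over the other $P\in R$. By the minimality of $W$ and by \eqref{eq:I},
\[
0\le\sum_{P\in R}\bigl(\varphi(PWwu)-\varphi(PW)\bigr)\le\frac12B(w)-B(w)+|R|\varphi_* .
\]
Thus $B(w)\le2|R|\varphi_*\le n^2\varphi_*$, which proves \eqref{eq:B}.

\medskip\noindent\textbf{Step 3: a loose pair of large potential.}
By \eqref{eq:h} we have $h(t)\ge t-b\ge\Lambda$. So every $P\in R$ satisfies
\[
\varphi(P)\le\exp\bigl(-\Lambda/(7L)\bigr)=n^{-2}.
\]
Comparing $W$ with the empty word gives
\begin{equation}\label{eq:small}
\sum_{P\in R}\varphi(PW)\le|R|\,n^{-2}<1 .
\end{equation}

By Lemma \ref{lem:noamp} and \eqref{eq:t}, there is $P\in R$ with $d(PW)\le t+n-1<H$. By \eqref{eq:small} we have $\varphi(PW)<1$, so some clean level is at most $d(PW)$. Let $j$ be the largest such level. The levels $j+1,\dots,d(PW)$ are all dirty, so $d(PW)-j\le b$.

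Let $v$ be the prefix of length $d(PW)-j$ of a shortest word merging $PW$. Then $|v|\le b$ and $d(PWv)=j$. Since $j$ is clean, $PWv$ is loose. Now \eqref{eq:B} gives
\[
\rho^{-h(j)}=\varphi(PWv)\le B(v)\le n^2\rho^{-h(H)}\sigma^b .
\]
Taking logarithms, and using $\ln\rho\ge1/(7L)$ and $\ln\sigma\le1/L$, we obtain
\[
h(H)-h(j)\le7L\Bigl(2\ln n+\frac bL\Bigr)=\Lambda+7b .
\]
By \eqref{eq:h}, it follows that $H\le j+8b+\Lambda$. By \eqref{eq:t}, $j\le b+\Lambda+n$. Hence $H\le9b+2\Lambda+n$, contradicting \eqref{eq:assume}.
\end{proof}

\section{An isolated state gives a sparse image}\label{sec:thin}

\begin{lemma}\label{lem:thin}
Consider a strongly connected synchronizing automaton. Let $y$ be a word, let $c\in Qy$, and put $\ell=|y|+n$. Let $D,K>0$ be real, and suppose that
\[
d(c,c')\ge K+\frac{n\ell}D\qquad\text{for all }c'\in Qy\setminus\{c\}.
\]
Then there is a word $u$ with $|u|\le n\ell/D$ such that, for each $s\in Qu$, fewer than $D$ states $s'\in Qu\setminus\{s\}$ satisfy $d(s,s')<K$.
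\end{lemma}

\begin{proof}
We construct words $u_0,u_1,\dots$ with
\[
|u_i|\le i\ell\qquad\text{and}\qquad\rank(u_i)\le n-iD,
\]
starting from the empty word $u_0$. These inequalities imply $i\le n/D$ and $|u_i|\le n\ell/D$.

If $u_i$ satisfies the conclusion, we stop. Otherwise there is $s\in Qu_i$ for which the set
\[
N=\{s'\in Qu_i\setminus\{s\}:d(s,s')<K\}
\]
has at least $D$ elements. Then $D\le n-iD$, so $i+1\le n/D$. Choose a state $p$ with $pu_i=s$. By strong connectivity, there is a word $x$ with $|x|<n$ and $cx=p$. Put
\[
u_{i+1}=y\,x\,u_i .
\]
Then $|u_{i+1}|\le(i+1)\ell$ and $Qu_{i+1}\subseteq Qu_i$.

Suppose that some $s'\in N$ lies in $Qu_{i+1}$. Write $s'=c'xu_i$ with $c'\in Qy$. Since $cxu_i=s\ne s'$, we have $c'\ne c$. By \eqref{eq:lip},
\[
d(c,c')\le|xu_i|+d(s,s')<(i+1)\ell+K\le\frac{n\ell}D+K,
\]
contrary to the hypothesis. So $Qu_{i+1}\subseteq Qu_i\setminus N$, and $\rank(u_{i+1})\le n-(i+1)D$. The rank decreases at each step, so the construction stops.
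\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\begin{proposition}\label{prop:rec}
Let $A$ be strongly connected and synchronizing, let $2\le k<n$, and write $T_j=T_j(A)$. Then
\[
T_{k+1}\le T_k+28\,n\sqrt{k\,(T_k+n)\ln n}.
\]
\end{proposition}

\begin{proof}
Put
\[
\ell=T_k+n,\qquad X=n\sqrt{k\ell\ln n},\qquad D=3\sqrt{\frac{\ell\ln n}k},
\]
\[
L=\frac{n\ell}D=\frac X{3\ln n},\qquad H=\lceil27X\rceil .
\]
Since $\ell\ge n\ge3$ and $k\ge2$, we have $X\ge2n$ and $1\le L\le X/3$. In particular, $H+L\le28X$.

Suppose that $T_{k+1}>T_k+28X$. Let $y$ be a word of length $T_k$ that sends $k$ states to a state $c$. For any $c'\in Qy\setminus\{c\}$, the word $y$ followed by a word merging $\{c,c'\}$ merges at least $k+1$ states. Hence
\[
d(c,c')\ge T_{k+1}-T_k>28X\ge H+L .
\]
Such a state $c'$ exists, because a word shorter than $T_{k+1}$ is not a reset word. So $\Delta>28X$, and therefore $\min\{H,\Delta\}\ge27X$.

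Apply Lemma \ref{lem:thin} with $K=H$, and let $u$ be the resulting word. Since $|u|\le L<T_{k+1}$, every state has at most $k$ preimages under $u$. Thus for each $p\in Q$ there are at most $kD$ states $p'$ with $0<d(pu,p'u)<H$. The number $m$ in Theorem \ref{thm:key} is therefore at most $nkD/2=3X/2$. That theorem gives
\[
\min\{H,\Delta\}\le\frac{27}2X+\frac{37}3X+\frac12X<27X,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $n\ge3$ and $k\ge2$, let
\[
F_k(n)=n\,(n\ln n)^{1-2^{2-k}}.
\]
This function is increasing in $n$, and it satisfies
\[
F_2(n)=n,\qquad F_{k+1}(n)=n\sqrt{F_k(n)\ln n}.
\]
We must show that $T_k(A)\le841kF_k(n)$ and $T_3(A)\le46F_3(n)$.

\medskip\noindent\emph{Strongly connected automata.}
Put $U_k=T_k+n$. We have $U_k\le(k-1)\binom n2+n\le kn^2$, and hence $U_k\le n\sqrt{kU_k\ln n}$. Proposition \ref{prop:rec} therefore gives
\[
U_{k+1}\le29\,n\sqrt{kU_k\ln n}\qquad(2\le k<n).
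\]
Some letter is not a permutation, so $T_2=1$ and $U_2=n+1\le2F_2(n)$. If $U_k\le841kF_k(n)$, then
\[
U_{k+1}\le29\,n\sqrt{841k^2F_k(n)\ln n}=841\,k\,F_{k+1}(n).
\]
By induction, $T_k\le U_k\le841kF_k(n)$ for all $2\le k\le n$.

For triples, Proposition \ref{prop:rec} gives directly
\[
T_3\le1+28n\sqrt{2(n+1)\ln n}\le1+28\sqrt{8/3}\;F_3(n)\le46F_3(n).
\]
Here we used $n+1\le4n/3$, $28\sqrt{8/3}<45.8$ and $F_3(n)>5$.

\medskip\noindent\emph{General automata.}
Let $q_0$ be the state to which some reset word sends $Q$, and let $C$ be the set of states reachable from $q_0$. Every state can reach $q_0$, and $C$ is closed under all letters. So the restriction of $A$ to $C$ is strongly connected and synchronizing. If $|C|\ge k$, we apply the previous case to this restriction and use $F_k(|C|)\le F_k(n)$.

Suppose that $|C|<k$. Take any $k$ states and send them into $C$ one at a time, using at most $kn$ letters. Then merge $C$, using at most $(|C|-1)\binom{|C|}2\le k^3/2$ letters. Since $k\le2^{2^{k-2}}$ and $n\ge k\ge3$, we have
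\[
F_k(n)\ge k^{2-2^{2-k}}\ge k^2/2 .
\]
Also $F_k(n)\ge n$. Hence $T_k(A)\le kn+k^3/2\le2kF_k(n)$, which is within both claimed bounds.
\end{proof}

\section{Proof of Theorem \ref{thm:cwa}}

In this setting a state may have many preimages under a short word, so one further step is needed. Put
\[
Y=n(n\ln n)^{2/3},\qquad D=2(n\ln n)^{1/3},\qquad L=\frac{2n^2}D=\frac Y{\ln n},\qquad H=\lceil56Y\rceil .
\]
Then $n<Y$ and $1\le L\le Y$. Suppose that $\mu(q)>58Y$. Then $d(q,q')>H+L$ for every $q'\ne q$. In particular, $\min\{H,\Delta\}\ge56Y$.

Apply Lemma \ref{lem:thin} with $y$ empty, $c=q$, $\ell=n$ and $K=H+L/2$. We obtain a word $u$ with $|u|\le L/2$ such that each $s\in Qu$ has fewer than $D$ other states $s'\in Qu$ with $d(s,s')<K$.

Call a state \emph{heavy} if it has more than $D$ preimages under $u$. There are at most $n/D$ heavy states. Build a word $v$ by treating the heavy states in turn, each time appending fewer than $n$ letters that send the current image of that state to $q$. Then $|v|\le n^2/D=L/2$, and every heavy state is sent to $q$ by some prefix of $v$.

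Let $P$ be a pair with $0<d(Puv)<H$. For every prefix $v'$ of $v$, the pair $Puv'$ has two elements, and \eqref{eq:lip} gives
\[
d(Puv')<H+L/2=K<\mu(q).
\]
Hence $q\notin Puv'$. It follows that $Pu$ consists of two distinct states, neither of them heavy, and that $d(Pu)<K$.

For each $p\in Q$, there are therefore at most $D^2$ such pairs $P=\{p,p'\}$: there are fewer than $D$ choices for $p'u$, and each has at most $D$ preimages. The total number of such pairs is at most $nD^2/2=2Y$. Theorem \ref{thm:key}, applied to the word $uv$ of length at most $L$, gives
\[
\min\{H,\Delta\}\le18Y+37Y+n<56Y,
\]
a contradiction. \qed

\section{What remains open}

The conjectured linear bounds on $\rdv(3,n)$ and $\mu(q)$ remain open. For every fixed $\varepsilon>0$, Theorem \ref{thm:main} gives $\rdv(k,n)=o(n^2)$ uniformly for $3\le k\le(1-\varepsilon)\log_2\ln n$. It gives no improvement when $k$ is much larger than this. In particular, it does not improve the known cubic bounds on the length of reset words.

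\end{document}
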